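\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{notation}{Notation}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\mathrm{tr}}
\begin{document}

\title{The largest balls and ellipsoids of qudit Bloch vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bloch vectors of qudit states form a convex body in $\mathbb{R}^{d^2-1}$ that contains the ball of radius $1/(d-1)$. We extend this result to balls and ellipsoids with an arbitrary centre and of an arbitrary dimension $k$. In Hilbert--Schmidt units, our bounds do not depend on $d$. A $k$-dimensional ball of states has radius at most $(k+1-\sqrt{k+1})^{-1/2}$, with equality exactly for the inscribed ball of an $n$-level face, $k=n^2-1$. The semi-axes of a $k$-dimensional ellipsoid of states add up to at most $\frac12+\sqrt{k+1/4}$, which is optimal up to $O(k^{-1/2})$. For $k=n^2-1$ and all sufficiently large $n$, we find the exact maxima of this sum and of the volume, and show that only the inscribed balls of faces attain them. By duality, any $k$ orthonormal observables have an unbiased single-copy joint measurement with mean squared error at most $k+\sqrt k+1$ in every state, and neither of the first two terms can be lowered. For large $n$, the hardest such estimation problem with $n^2-1$ parameters is tomography of an $n$-level system.
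\end{abstract}

\section{Introduction}

Loubenets and Kulakov \cite[Theorem 2]{LK} describe the set of Bloch vectors of qudit states by an operator norm inequality and place it between the balls of radii $1/(d-1)$ and $1$; see also \cite{Ha,Ki,BK}. They leave open the geometry between the two spheres. There the set contains much larger balls of lower dimension, for example copies of the qubit Bloch ball.

Full-dimensional balls with other centres are treated in \cite{CK}, and faces, sections and low-dimensional models of the set in \cite{BWZ,AK,EHMS}. For the classical state space, the regular simplex, Ball \cite{Ba} proved that the largest balls of each dimension lie in faces. We know of no quantum counterpart of this theorem.

The usual tool for such questions is a second-moment average over test vectors, as in the work on separable balls \cite{GB,AS}. For a $k$-dimensional ellipsoid with centre $\rho$, it bounds the sum of the semi-axes by $\sqrt{k(1+\tr\rho^2)}\le\sqrt{2k}$. As we show, the correct value is $\sqrt k+\frac12+o(1)$.

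This sum also governs the estimation of $k$ components of a Bloch vector from single copies. The optimal error is known for full tomography \cite{GM,Sc}. For general families of observables there are variational characterizations \cite{CGZ,CMD}, and classical shadows \cite{HKP} give the dimension-free bound $3k$ on the total variance of $k$ orthonormal observables.

In this article, we derive (Sections 2, 3) weighted inequalities for ellipsoids of states. We use them: (a) to find (Section 4) the largest balls of dimension $n^2-1$ for all $2\le n\le d$, the ball in \cite{LK} being the case $n=d$, and the asymptotically largest radius for all other $k$; (b) to bound (Section 5) the sum of the semi-axes of any $k$-dimensional ellipsoid by $\frac12+\sqrt{k+1/4}$; (c) to find (Section 6) all extremal ellipsoids of dimension $n^2-1$ for large $n$; (d) to replace (Section 7) the variance bound $3k$ by the optimal $k+\sqrt k+O(1)$.

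\section{Ellipsoids of states}

Let $\mathfrak S_d$ be the set of states on $\mathbb C^d$, $d\ge2$. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $|\cdot|$ for the Euclidean norm. In the normalization of \cite{LK},
\begin{equation}
\rho=\frac{\mathbb I}{d}+\sqrt{\frac{d-1}{2d}}\;r\cdot\Upsilon,\qquad
|r-r'|=\sqrt{\frac{d}{d-1}}\;\|\rho-\rho'\|_2, \label{bloch}
\end{equation}
where the operators $\Upsilon^{(j)}$ are traceless and Hermitian, with $\tr(\Upsilon^{(i)}\Upsilon^{(j)})=2\delta_{ij}$. All lengths below are Hilbert--Schmidt lengths. Multiplication by $\sqrt{d/(d-1)}$ converts them to Bloch lengths.

Let $\rho$ be a state and $X=(X_1,\dots,X_k)$ a tuple of traceless Hermitian operators. We call the pair $(\rho,X)$ \emph{admissible} if the ellipsoid $\{\rho+t\cdot X: t\in\mathbb R^k,\ |t|\le1\}$ lies in $\mathfrak S_d$. Equivalently,
\begin{equation}
\sum_i\langle\psi|X_i|\psi\rangle^2\le\langle\psi|\rho|\psi\rangle^2\qquad\text{for all }\psi\in\mathbb C^d. \label{adm}
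\end{equation}
The semi-axes $\ell_1,\dots,\ell_k\ge0$ are the singular values of the map $t\mapsto t\cdot X$. For $k\le d^2-1$, a rotation of $t$ brings the tuple to the form
\begin{equation}
X_i=\ell_iU_i,\qquad U_i=U_i^\dagger,\quad \tr\,U_i=0,\quad \tr(U_iU_j)=\delta_{ij}. \label{svd}
\end{equation}

\begin{notation}
For $1\le k\le d^2-1$, let $\varrho(k,d)$ be the largest radius of a $k$-dimensional ball in $\mathfrak S_d$, and $L(k,d)$ the largest value of $\ell_1+\dots+\ell_k$ over admissible pairs.

The states supported on a given $n$-dimensional subspace form a face of $\mathfrak S_d$. We call its inscribed ball an $n$-level face ball. This ball is centred at the maximally mixed state of the subspace, and has dimension $n^2-1$ and radius $1/\sqrt{n(n-1)}$.
\end{notation}

Fix an admissible pair and an orthonormal eigenbasis $|x\rangle$, $x=1,\dots,d$, of $\rho$, with eigenvalues $p_x$. Put
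\[
P=\tr\rho^2,\qquad v_x=\big(\langle x|X_i|x\rangle\big)_{i}\in\mathbb R^k,\qquad B_{xy}=\sum_i|\langle x|X_i|y\rangle|^2 .
\]
Sums over $x\ne y$ always run over ordered pairs.

Tracelessness gives $\sum_xv_x=0$, and (\ref{adm}) with $\psi=|x\rangle$ gives $|v_x|\le p_x$. Next take $\psi=\sum_x\sqrt{w_x}\,\zeta_x|x\rangle$, where $w_x\ge0$ and the $\zeta_x$ are independent uniform phases. The right side of (\ref{adm}) equals $(\sum_xw_xp_x)^2$. The functions $\bar\zeta_x\zeta_y$, $x\neq y$, together with the constant $1$, are orthonormal. So the mean of the left side is
\[
\sum_{x\ne y}w_xw_yB_{xy}+\Big|\sum_xw_xv_x\Big|^2 .
\]
Since also $\sum_i\ell_i^2=\sum_{x\ne y}B_{xy}+\sum_x|v_x|^2$, we obtain the constraints used throughout.

\begin{proposition}
Every admissible pair satisfies $\sum_xv_x=0$, $|v_x|\le p_x$ and
\begin{equation}
\sum_{x\ne y}w_xw_yB_{xy}\le\Big(\sum_xw_xp_x\Big)^2\qquad\text{for all }w_x\ge0. \label{weights}
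\end{equation}
In particular,
\begin{equation}
\sum_i\ell_i^2\le1+\sum_x|v_x|^2\le1+P. \label{squares}
\end{equation}
\end{proposition}

The bound $1+P$ is the standard second-moment estimate. The combination of basis vectors with random-phase vectors also underlies the shadow protocols of \cite{PTJ,Zh}. What we add is a choice of unequal weights $w_x$ that eliminates the unknown centre.

\section{Pairing with observables}

Call a tuple $A=(A_1,\dots,A_k)$ of Hermitian operators \emph{contractive} if $\|t\cdot A\|_2\le|t|$ for all $t\in\mathbb R^k$. We estimate
\[
\langle A,X\rangle:=\sum_i\tr(A_iX_i).
\]
The tuple $A=U$ in (\ref{svd}) is contractive and gives $\langle U,X\rangle=\sum_i\ell_i$.

In the eigenbasis of $\rho$, put
\begin{gather}
u_x=\big(\langle x|A_i|x\rangle\big)_i,\qquad c_x=|u_x|,\qquad C_{xy}=\sum_i|\langle x|A_i|y\rangle|^2\ \ (x\ne y),\qquad C_{xx}=0,\nonumber\\
s=\sum_xc_x^2,\qquad \omega=\sum_{x\ne y}C_{xy}. \label{data}
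\end{gather}
Then $s+\omega=\sum_i\|A_i\|_2^2$. Contractivity gives Bessel's inequality
\begin{equation}
\sum_i|\tr(A_iF)|^2\le\|F\|_2^2 \label{bessel}
\end{equation}
for Hermitian $F$, and hence for all $F=F_1+iF_2$ with $F_1,F_2$ Hermitian. Taking matrix units for $F$, we get $c_x,C_{xy}\in[0,1]$. By the Cauchy--Schwarz inequality,
\begin{equation}
\langle A,X\rangle\le\tau+\sum_{x\ne y}\sqrt{C_{xy}B_{xy}},\qquad \tau:=\sum_xu_x\cdot v_x . \label{split}
\end{equation}
We bound the right side in two ways.

First, $|\tau|\le\sum_xc_xp_x\le\sqrt{sP}$. Let $\bar u=\sum_xp_xu_x$. Inequality (\ref{bessel}) with $F=|x\rangle\langle x|-\rho$ gives $|u_x-\bar u|^2\le1-2p_x+P$. Since $\sum_xv_x=0$,
\begin{equation}
|\tau|=\Big|\sum_x(u_x-\bar u)\cdot v_x\Big|\le\sum_xp_x\sqrt{1-2p_x+P}\le\sqrt{1-P}. \label{centre}
\end{equation}
The last step is Jensen's inequality. It is strict unless all nonzero $p_x$ are equal. The two bounds on $\tau$ yield
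\begin{equation}
(1+s)\tau^2\le sP+s(1-P)=s. \label{tau}
\end{equation}
By (\ref{weights}) with $w_x=1$, the off-diagonal sum in (\ref{split}) is at most $\sqrt\omega$.

Second, for $T>1$ put
\begin{equation}
g_x=\frac1{T-c_x},\qquad \Phi(T)=\sum_{x\ne y}C_{xy}g_xg_y . \label{phi}
\end{equation}
Apply the Cauchy--Schwarz inequality to (\ref{split}) and use (\ref{weights}) with $w_x=T-c_x$. With $\bar c=\sum_xp_xc_x\le 1$, this gives
\[
\langle A,X\rangle\le\bar c+\sqrt{\Phi(T)}\,(T-\bar c).
\]
We collect the two estimates.

\begin{proposition}\label{pairing}
For a contractive tuple $A$ and an admissible pair $(\rho,X)$:

{\rm(a)} $\langle A,X\rangle\le\sqrt\omega+\sqrt{s/(s+1)}$;

{\rm(b)} if $\Phi(T)\le1$, then $\langle A,X\rangle\le T$, and if $\Phi(T)<1$, then $\langle A,X\rangle<T$.
\end{proposition}

\section{Inscribed balls}

Consider a $k$-dimensional ball of radius $\ell>0$, so that $X=\ell U$. Put $\nu=\sqrt{k+1}$ and $\beta=\sum_x|v_x|^2\le P$. For $A=U$ we have $\tau=\beta/\ell$, so (\ref{squares}) and (\ref{centre}) read
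\begin{equation}
k\ell^2\le1+\beta,\qquad \beta^2\le\ell^2(1-P)\le\ell^2(1-\beta). \label{two}
\end{equation}
Hence $k\beta^2\le1-\beta^2$, that is, $\beta\le1/\nu$. Therefore
\[
\ell^2\le\frac{1+1/\nu}{k}=\frac1{\nu(\nu-1)} .
\]

Suppose that equality holds. Then $\beta=1/\nu$ and $\beta^2=\ell^2(1-\beta)$. By (\ref{two}), $P=1/\nu$ and (\ref{centre}) is an equality. So $\rho$ is maximally mixed on its support, and $\nu$ is the dimension $n$ of that support. Since $\rho\pm X_i\ge0$, the $X_i$ are supported on the same subspace. There are $n^2-1$ of them, so the ball is an $n$-level face ball.

In the other direction, a face ball with $n=\lceil\nu\rceil\le d$ contains a $k$-dimensional ball of the same radius. This gives the quantum counterpart of Ball's theorem.

\begin{theorem}\label{balls}
Let $1\le k\le d^2-1$, $\nu=\sqrt{k+1}$ and $n=\lceil\nu\rceil$. Then
\begin{equation}
\frac1{\sqrt{n(n-1)}}\le\varrho(k,d)\le\frac1{\sqrt{\nu(\nu-1)}} .
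\end{equation}
A ball attains the upper bound if and only if $k=n^2-1$ and it is an $n$-level face ball. In particular, $\varrho(k,d)=k^{-1/2}+O(k^{-1})$ uniformly in $d$. For all $2\le n\le d$, the largest $(n^2-1)$-dimensional ball of Bloch vectors has Euclidean radius
\begin{equation}
\sqrt{\frac{d}{(d-1)\,n(n-1)}} . \label{blochradius}
\end{equation}
\end{theorem}

For $n=d$, expression (\ref{blochradius}) is the radius $1/(d-1)$ of \cite[Theorem 2]{LK}.

\section{Inscribed ellipsoids}

We start with an example. Let $d\ge m+1$ and choose orthonormal vectors $|0\rangle,\dots,|m\rangle$. Let $\Pi$ project onto the span of $|1\rangle,\dots,|m\rangle$. For $z$ in this span and $t_0\in\mathbb R$, the operator
\begin{equation}
\frac{1+t_0}2|0\rangle\langle0|+\frac{1-t_0}{2m}\Pi+\frac{|z\rangle\langle0|+|0\rangle\langle z|}{2\sqrt m} \label{star}
\end{equation}
has unit trace. By the Schur complement, it is positive if and only if $t_0^2+\|z\|^2\le1$. This ellipsoid has $2m$ semi-axes equal to $1/\sqrt{2m}$ and one equal to $\frac12\sqrt{1+1/m}$. Their sum exceeds $\sqrt{2m}+\frac12$.

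The sum of their squares exceeds $5/4$. So no uniform bound on $\sum_i\ell_i^2$ can show that $L(k,d)\sim\sqrt k$, and we use Proposition \ref{pairing}(b) instead.

For the data (\ref{data}), put
\[
Q=\sum_{x\ne y}C_{xy}c_xc_y,\qquad Y=\sum_{x\ne y}C_{xy}(1-c_x)(1-c_y)\ge0 .
\]
The function $c\mapsto1/(T-c)$ is convex on $[0,1]$, so $g_x\le(1+\theta c_x)/T$ with $\theta=1/(T-1)$. The identity
\[
(1+\theta c)(1+\theta c')=(1+\theta)(1+\theta cc')-\theta(1-c)(1-c')
\]
then gives
\begin{equation}
T(T-1)\,\Phi(T)\le\omega+\frac Q{T-1}-\frac YT . \label{master}
\end{equation}

Let $\lambda\ge0$ be the largest eigenvalue of the symmetric matrix $C$. We need Stanley's bound \cite{St} for the spectral radius of a graph, and we repeat its proof for weights in $[0,1]$. Let $f$ be a real unit eigenvector for $\lambda$, and $D_x=\sum_yC_{xy}$. Since $C_{xx}=0$ and $C_{xy}^2\le C_{xy}$, we have $\lambda^2f_x^2\le D_x(1-f_x^2)$. Also $\lambda=\sum C_{xy}f_xf_y\le\sum_xD_xf_x^2$. Summing the first inequality over $x$ gives
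\[
\lambda(\lambda+1)\le\omega .
\]

Let $\kappa=s+\omega>0$ and choose $T=\frac12+\sqrt{\kappa+1/4}$, so that $T(T-1)=\kappa\ge\omega$. Then $\lambda\le T-1$ and $Q\le(T-1)s$. By (\ref{master}), $\Phi(T)\le1$, and Proposition \ref{pairing}(b) applies.

For a lower bound on $L(k,d)$, take (\ref{star}) with $m=\lfloor(k-1)/2\rfloor$, adding a zero semi-axis if $k$ is even. We arrive at the following result.

\begin{theorem}\label{ellipsoids}
For every contractive tuple $A$ and every admissible pair $(\rho,X)$,
\begin{equation}
\langle A,X\rangle\le\frac12+\sqrt{\kappa+\frac14},\qquad\kappa=\sum_i\|A_i\|_2^2 . \label{general}
\end{equation}
In particular, for all $1\le k\le d^2-1$,
\begin{equation}
L(k,d)\le\frac12+\sqrt{k+\frac14}. \label{L}
\end{equation}
If $k\ge3$ and $d\ge(k+1)/2$, then also $L(k,d)\ge\frac12+\sqrt{k-2}$.
\end{theorem}

\section{Extremal ellipsoids}

In this section $k=n^2-1$, where $2\le n\le d$. The semi-axes of an $n$-level face ball add up to
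\begin{equation}
T_n=\sqrt{k\Big(1+\frac1n\Big)}=(n+1)\sqrt{1-\frac1n}=n+\frac12-\frac5{8n}+O(n^{-2}). \label{Tn}
\end{equation}
We write $T=T_n$ and $\Phi=\Phi(T_n)$. Since $T^2=k+n-1/n$,
\begin{equation}
T(T-1)=k-\frac12-\frac3{8n}+O(n^{-2}). \label{TT}
\end{equation}
The ellipsoids (\ref{star}) come within $O(1/n)$ of $T_n$, although they are far from any face ball. An exact bound must account for both families.

\subsection{A weighted graph inequality}

Consider arbitrary numbers $c_x\in[0,1]$ and $C_{xy}=C_{yx}\in[0,1]$, with $C_{xx}=0$, on a finite index set. Suppose that
\begin{equation}
s+\omega=n^2-1,\qquad s<n-1 . \label{hyp}
\end{equation}
We show that $\Phi<1$ once $n$ exceeds an absolute constant.

Assume the contrary. Then there is a sequence of such data with $n\to\infty$ and $\Phi\ge1$. The size of the index set may vary arbitrarily along it. Passing to a subsequence, we may assume that $\mu:=s/n$ tends to a limit $\mu_0\in[0,1]$.

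By (\ref{master}) and (\ref{TT}),
\[
\frac Q{T-1}-\frac YT\ge s-\frac12-O(n^{-1}).
\]
The Cauchy--Schwarz inequality gives $Q\le s\sqrt\omega\le ns$, so $Q/(T-1)\le s+O(1)$. Therefore
\begin{equation}
Y=O(n),\qquad Q\ge\Big(n-\frac12\Big)s-\frac n2-O(1). \label{near}
\end{equation}
Let $H=\{x:c_x>0.9\}$ and let $h$ be the number of its elements. We also use the function
\[
G(\eta)=\frac1{T-\sqrt\eta},\qquad 0\le\eta\le1,
\]
for which $g_x=G(c_x^2)$. It is increasing. It is concave for $T\ge3$, because $1/G'(c^2)=2c(T-c)^2$ then increases on $[0,1]$.

\medskip\noindent\emph{Case 1: $\mu_0>0$.} We show that $C$ is close to the complete graph on exactly $n$ vertices. Consider the sum of nonnegative terms
\begin{equation}
Z=\sum_{x\ne y}\Big[C_{xy}(c_xc_y-\mu)^2+(1-C_{xy})c_x^2c_y^2\Big]
=s^2-\sum_xc_x^4-2\mu Q+\mu^2\omega . \label{Z}
\end{equation}
From (\ref{near}) and $\omega\le n^2-s$ we get
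\begin{equation}
Z\le s(1+\mu-\mu^2)-\sum_xc_x^4+O(1). \label{Zbound}
\end{equation}
In particular, $Z=O(n)$.

Draw an index $x$ with probability $c_x^2/s$ and put $\xi=c_x$. Let $\xi'$ be an independent copy of $\xi$. Each bracket in (\ref{Z}) is at least $c_x^2c_y^2(c_xc_y-\mu)^2$. Moreover,
\[
c_x^2c_y^2(1-c_x)(1-c_y)\le C_{xy}(1-c_x)(1-c_y)+(1-C_{xy})c_x^2c_y^2 .
\]
Bounding the total of the terms with $x=y$ by $s$, we obtain
\[
\mathbb E(\xi\xi'-\mu)^2\le\frac{Z+s}{s^2}\to0,\qquad
(1-\mathbb E\xi)^2\le\frac{Y+Z+s}{s^2}\to0 .
\]
The second relation shows that $\xi\to1$ in probability, and the first then gives $\mu_0=1$. Hence
\[
s=n-o(n),\qquad \sum_xc_x^4=s\,\mathbb E\xi^2=n-o(n),\qquad h\ge s\,\mathbb P(\xi>0.9)=n-o(n).
\]
Now (\ref{Zbound}) improves to $Z=o(n)$.

Suppose that some $c_y$ lies in $[0.1,0.9]$. Then $c_xc_y\in[0.09,0.9]$ for all $x\in H$, and so $Z\ge h\min\{(\mu-0.9)^2,0.09^2\}$. This contradicts $Z=o(n)$. Thus, for large $n$, all $y\notin H$ have $c_y<0.1$.

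For large $n$, a bracket in (\ref{Z}) is therefore at least $(1-C_{xy})/2$ if $x,y\in H$, and at least $C_{xy}/2$ otherwise. It follows that
\[
|h(h-1)-\omega|\le2Z=o(n).
\]
Since $\omega=n(n-1)+o(n)$ and $h$ is an integer, $h=n$ for large $n$.

Put $q=(T-0.9)^{-2}$. Pairs inside $H$ have $g_xg_y\ge q$. All other pairs have
\[
g_xg_y\le\frac1{(T-1)(T-0.1)}\le q .
\]
Let $\bar g$ be the mean of $g_x$ over $H$. Then
\[
\Phi-q\omega=\sum_{x\ne y}C_{xy}(g_xg_y-q)\le\sum_{x\ne y,\ x,y\in H}(g_xg_y-q)\le n(n-1)(\bar g^2-q).
\]
We have $\bar g^2\ge q$, and $\omega>n(n-1)$ by (\ref{hyp}). So $\Phi\le\omega\bar g^2$. Since $G$ is concave and increasing, $\bar g\le1/(T-\sqrt{s/n})$. Finally,
\[
\sqrt\omega+\sqrt{s/n}<\sqrt{(\omega+s)(1+1/n)}=T,
\]
where the inequality is strict because $\omega>ns$. Hence $\Phi<1$, a contradiction.

\medskip\noindent\emph{Case 2: $\mu_0=0$.} We show that $C$ is close to a star. The pairs with both indices outside $H$ have total $C$-weight at most $100Y=O(n)$. Since $\omega\sim n^2$, for large $n$ we have $h\ge1$ and $s\ge0.81$.

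Put $s'=\sum_{y\notin H}c_y^2$ and split $Q$ into three parts.
\begin{itemize}
\item Pairs outside $H$ contribute at most $s\sqrt{100Y}=o(ns)$.
\item Pairs inside $H$ contribute at most $h^2\le(s/0.81)^2=o(ns)$.
\item For $y\notin H$, let $\alpha_y=\sum_{x\in H}C_{xy}$. Then $\alpha_y\le h$ and $\sum_y\alpha_y\le n^2/2$. So the mixed pairs contribute at most $2\sum_{y\notin H}\alpha_yc_y\le n\sqrt{2hs'}$.
\end{itemize}
Together with (\ref{near}), these bounds give
\begin{equation}
s-\frac12\le\sqrt{2hs'}+o(s). \label{starineq}
\end{equation}
Since $s\ge0.81h+s'\ge1.8\sqrt{hs'}$, we have $\sqrt{2hs'}\le0.8s$. So $s$ is bounded. Inserting $\sqrt{2hs'}\le s'+h/2$ in (\ref{starineq}), we find $0.31h\le\frac12+o(1)$. Thus $h=1$ for large $n$, say $H=\{1\}$.

The pairs containing the index $1$ have total weight $\omega-O(n)$. Hence $Y\ge0.1(1-c_1)(\omega-O(n))$, and $c_1\to1$.

Let $b=\max_{y\ne1}c_y$. The mixed pairs through one index attaining $b$ contribute at most $2$ to $Q$. Treating them separately in the derivation of (\ref{starineq}), and using $s=s'+1-o(1)$, we get
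\[
s'+\frac12\le\sqrt{2(s'-b^2)}+o(1)\le s'-b^2+\frac12+o(1).
\]
So $b\to0$. For large $n$ we have $2b\le c_1$. Then every pair avoiding the index $1$ satisfies $g_xg_y\le(T-b)^{-2}\le g_1G(0)$.

Apply Jensen's inequality with the weights $2C_{1y}/\omega$ at the points $c_y^2$, $y\ne1$, and the remaining weight at $0$. This gives
\[
\Phi\le\omega g_1G(t^2),\qquad t:=\sqrt{2s'/\omega}=O(n^{-1}).
\]
Since $\omega(1+t^2/2)=\omega+s'=k-c_1^2$, this reads
\[
\Phi\le\frac{k-c_1^2}{T-c_1}\cdot\frac1{(T-t)(1+t^2/2)} .
\]
The first factor increases with $c_1\in[0,1]$ when $k>2T$, so it is at most $(k-1)/(T-1)$. For the second factor,
\[
(T-t)\Big(1+\frac{t^2}2\Big)=T-t+\frac{Tt^2}2-\frac{t^3}2\ge T-\frac1{2T}-O(n^{-3}).
\]
By (\ref{Tn}) and (\ref{TT}),
\[
(T-1)\Big(T-\frac1{2T}-O(n^{-3})\Big)=T(T-1)-\frac12+\frac1{2T}-O(n^{-2})=k-1+\frac1{8n}+O(n^{-2}).
\]
For large $n$ this exceeds $k-1$. So $\Phi<1$, again a contradiction.

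\medskip Both cases are excluded, which establishes the inequality.

\begin{proposition}\label{graph}
There is an absolute constant $n_0\ge3$ such that, for $n\ge n_0$ and an index set of any finite size, conditions (\ref{hyp}) imply $\Phi(T_n)<1$.
\end{proposition}

\subsection{The exact maximum}

Let $n\ge n_0$. Take an admissible pair in the form (\ref{svd}) and put $A=U$, so that $s+\omega=k$. If $s<n-1$, then Propositions \ref{graph} and \ref{pairing}(b) give $\sum_i\ell_i<T_n$.

If $s\ge n-1$, then Proposition \ref{pairing}(a) gives
\[
\sum_i\ell_i\le\varphi(s):=\sqrt{k-s}+\sqrt{\frac s{s+1}} .
\]
Here $\varphi(n-1)=T_n$. The function $\varphi$ is strictly decreasing on $[n-1,k]$, since $s(s+1)^3>k-s$ there. So $\sum_i\ell_i\le T_n$ in all cases.

Equality requires $s=n-1$ and equality in (\ref{tau}). Then $sP=1-P$, that is, $P=1/n$. By (\ref{squares}),
\[
T_n^2=\Big(\sum_i\ell_i\Big)^2\le k\sum_i\ell_i^2\le k\Big(1+\frac1n\Big)=T_n^2 .
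\]
So all semi-axes equal $1/\sqrt{n(n-1)}$, and Theorem \ref{balls} identifies the ellipsoid as a face ball.

For $n=2$, the same conclusion follows from $\ell_i\le1/\sqrt2$, which holds because $\mathfrak S_d$ has diameter $\sqrt2$. Finally, the arithmetic--geometric mean inequality passes from the sum of the semi-axes to their product.

\begin{theorem}\label{exact}
Let $n=2$ or $n\ge n_0$. For every $d\ge n$,
\begin{equation}
L(n^2-1,d)=(n+1)\sqrt{\frac{n-1}n}.
\end{equation}
Among all $(n^2-1)$-dimensional ellipsoids in $\mathfrak S_d$, the $n$-level face balls are the only maximizers of the sum of the semi-axes, and the only maximizers of the volume.
\end{theorem}

We have not computed $n_0$, and we do not prove Theorem \ref{exact} for $3\le n<n_0$. For these $n$, Theorem \ref{ellipsoids} leaves only a small gap. Squaring (\ref{L}) and using $\sqrt{n^2-3/4}\le n-3/(8n)$ gives $L^2\le T_n^2+\frac12+\frac5{8n}$. Hence, for $n\ge3$,
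\[
\Big(\frac{L}{T_n}\Big)^k\le\exp\frac{4n+5}{16(n+1)}\le\exp\frac{17}{64}<1.31 .
\]

\begin{corollary}\label{volume}
For all $2\le n\le d$, every $(n^2-1)$-dimensional ellipsoid in $\mathfrak S_d$ has volume less than $1.31$ times that of an $n$-level face ball.
\end{corollary}

\section{Estimation of Bloch components}

Let $A=(A_1,\dots,A_k)$ be any tuple of observables. An \emph{unbiased joint measurement} of $A$ is a finite POVM $\{M_j\}$ with values $a_j\in\mathbb R^k$ such that $\sum_ja_{j,i}M_j=A_i$ for all $i$. The least worst-case mean squared error of such a measurement is
\[
R(A)=\inf_{\{M_j,a_j\}}\ \max_{\sigma\in\mathfrak S_d}\ \sum_j\tr(\sigma M_j)\,|a_j-\tr(\sigma A)|^2 .
\]
For $A_i=\Upsilon^{(i)}/\sqrt2$, this is $(d-1)/d$ times the error in estimating $k$ components of the Bloch vector.

Let $W(A)$ be the maximum of $\langle A,X\rangle$ over admissible pairs. We show that $R(A)=W(A)^2$. The argument is a conic duality of the kind used for joint measurability in \cite{BN}.

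Fix an unbiased joint measurement and an admissible pair $(\rho,X)$, and put $z=\tr(\rho A)$. Admissibility gives $|\tr(M_jX)|\le\tr(M_j\rho)$. Since the $X_i$ are traceless,
\[
\langle A,X\rangle=\sum_j(a_j-z)\cdot\tr(M_jX)\le\Big(\sum_j\tr(\rho M_j)\,|a_j-z|^2\Big)^{1/2}.
\]
Hence $R(A)\ge W(A)^2$.

For the converse, write $W=W(A)$. Let $\mathcal K$ be the convex cone generated by the $(k+1)$-tuples
\[
\big(|\psi\rangle\langle\psi|,\ t_1|\psi\rangle\langle\psi|,\dots,t_k|\psi\rangle\langle\psi|\big),\qquad\|\psi\|=1,\quad|t|\le1,
\]
and let $\mathcal N$ be the subspace of tuples $(0,z_1\mathbb I,\dots,z_k\mathbb I)$, $z\in\mathbb R^k$. The cone $\mathcal K$ has a compact base and meets $\mathcal N$ only at zero. So $\mathcal K+\mathcal N$ is closed. Its dual cone consists of the nonnegative multiples of admissible pairs.

If $(\rho,X)$ is admissible, so is $(\rho,-X)$, and therefore $W\,\tr\rho+\langle A,X\rangle\ge0$. By the bipolar theorem, $(W\mathbb I,A)\in\mathcal K+\mathcal N$. This means that
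\[
W\mathbb I=\sum_jN_j,\qquad A_i=z_i\mathbb I+\sum_jt_{j,i}N_j,\qquad N_j\ge0,\quad|t_j|\le1 .
\]
If $W=0$, then all $A_i$ are scalar and $R(A)=0$. Otherwise $M_j=N_j/W$ and $a_j=z+Wt_j$ form an unbiased joint measurement. Its values lie in a ball of radius $W$, so its mean squared error is at most $W^2$ in every state.

Now let $A$ be traceless and orthonormal. Rotating $A$ and $X$ together into the form (\ref{svd}) shows that $\langle A,X\rangle\le\sum_i\ell_i$. Equality holds if and only if $A_i=U_i$ whenever $\ell_i>0$. So the maximum of $W(A)$ over such tuples is $L(k,d)$.

Finally, any nonzero tuple becomes contractive after division by the square root of the largest eigenvalue of its Gram matrix. Theorems \ref{ellipsoids} and \ref{exact} thus take the following operational form.

\begin{theorem}\label{risk}
For every tuple of observables, $R(A)=W(A)^2$. Moreover:

{\rm(a)} If the $A_i$ are traceless and their Gram matrix $\Gamma_{ij}=\tr(A_iA_j)$ has largest eigenvalue $\gamma$, then
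\begin{equation}
R(A)\le\Big(\frac{\sqrt\gamma}2+\sqrt{\tr\,\Gamma+\frac\gamma4}\,\Big)^2\le\tr\,\Gamma+\sqrt{\gamma\,\tr\,\Gamma}+\gamma . \label{shadow}
\end{equation}

{\rm(b)} The maximum of $R(A)$ over $k$ traceless orthonormal observables on $\mathbb C^d$ is $L(k,d)^2\le k+\sqrt k+1$. It equals $k+\sqrt k+O(1)$ when $d\ge(k+1)/2$.

{\rm(c)} Let $k=n^2-1$, where $n=2$ or $n\ge n_0$, and let $d\ge n$. Then this maximum equals $n^2+n-1-1/n$. It is attained exactly when the $A_i$ span the traceless observables supported on an $n$-dimensional subspace.
\end{theorem}

\begin{remark}
For $d=n$, the value in {\rm(c)} is the known error of optimal linear tomography \cite{GM,Sc}. The new statement is that no choice of observables in a larger space exceeds it.

Classical shadows \cite{HKP} give $R(A)\le3\,\tr\,\Gamma$. The first bound in (\ref{shadow}) is smaller for every nonzero tuple, and it is $(1+o(1))\,\tr\,\Gamma$ when $\gamma=o(\tr\,\Gamma)$. Unlike the shadow measurement, ours is adapted to $A$.
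\end{remark}

\section{Conclusions}

We have extended the inscribed-ball result of \cite{LK} from one full-dimensional ball to balls and ellipsoids of every dimension and position. The results are:

\begin{itemize}
\item the exact radius and position (Theorem \ref{balls}) of the largest $(n^2-1)$-dimensional balls of Bloch vectors for all $2\le n\le d$, and the asymptotic radius in every other dimension;

\item a bound (Theorem \ref{ellipsoids}) on the sum of the semi-axes of any ellipsoid of states, which is independent of $d$ and optimal up to $O(k^{-1/2})$;

\item the identification (Theorem \ref{exact}) of face balls as the only extremal $(n^2-1)$-dimensional ellipsoids for $n=2$ and all large $n$, and their optimality in volume up to a factor $1.31$ for every $n$ (Corollary \ref{volume});

\item the sharp worst-case error (Theorem \ref{risk}) of unbiased single-copy estimation of $k$ orthonormal Bloch components.
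\end{itemize}

Two questions remain open: whether Theorem \ref{exact} holds for every $n$, and what $\varrho(k,d)$ and $L(k,d)$ are exactly for general $k$.

\end{document}
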